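\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\UL}[1]{\underline{#1}}
\newcommand{\Loop}{\Omega^{2}_{d,\mathsf{alg}}}
\newcommand{\LoopTop}{\Omega^{2}_{d,\mathsf{top}}}
\newcommand{\Vo}{V^{\mathsf o}}
\newcommand{\Vs}{V^{\mathsf s}}
\newcommand{\Vrs}{V^{\mathsf{rs}}}
\newcommand{\HoG}{\mathsf{HoG}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LGr}{LGr}
\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
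\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\res}{res}

\title{Based maps to Lagrangian Grassmannians, Residues, and Bott Periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bryan and Vakil's quiver description of the based
maps from $\PP^1$ to a Lagrangian or maximal orthogonal Grassmannian. If $F$ is
the expansion of such a map at infinity, the orthogonal or symplectic space in
the quiver is the space of polynomial vectors modulo the radical of
$\res(p\cdot Fq)$. The argument is linear algebra over a ring and yields an
isomorphism of schemes. We make two necessary corrections to the statement and
recover the corresponding Bott equivalences.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Algebraic double loop spaces and Bott periodicity}

This note concerns the scheme of based rational curves in a Lagrangian or
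orthogonal Grassmannian. Bryan and Vakil \cite{BV} recently identified it with a
moduli space of quiver representations, and our purpose is to prove their
theorem by elementary means. The ground field $k$ is any field in which
$2\neq0$.

Let $U$ and $W$ be vector spaces of dimensions $n,N\geq1$. We view $\Gr(n,n+N)$
as the variety of $N$-dimensional subspaces of $U\oplus W$, with base point $W$.
When $W=U^\vee$, write $w\cdot u$ for the evaluation pairing, and for
$\epsilon=\pm1$ put
\[
\omega\bigl((u,w),(u',w')\bigr)=w\cdot u'-\epsilon\,w'\cdot u .
\]
The $\omega$-isotropic subspaces of dimension $n$ form the Lagrangian
Grassmannian $\LGr(n,2n)$ if $\epsilon=1$, and the orthogonal Grassmannian
$\OGr(n,2n)$ if $\epsilon=-1$.

\begin{definition}
Let $X$ be one of these three varieties, let $d\geq1$, and give $\PP^1$ the
coordinate $z=x_0/x_1$. The \emph{algebraic double loop space} $\Loop(X)$ is the
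scheme of morphisms $\PP^1\to X$ which send $\infty$ to $W$ and pull the
tautological subbundle back to a bundle of degree $-d$.
\end{definition}

This scheme is of finite type. Over $\CC$ it sits inside the space $\LoopTop(X)$
of continuous based maps of degree $d$. Work of Segal \cite{Segal}, Kirwan
\cite{Kirwan} and Mann--Milgram \cite{MM} led to a comparison of the two for all
generalized flag varieties. We need the following case, and only for the
topological application.

\begin{theorem}[Boyer--Hurtubise--Mann--Milgram \cite{BHMM}]\label{thm:BHMM}
Fix $X$ and $i$. For all large $d$, the inclusion $\Loop(X)\to\LoopTop(X)$
induces an isomorphism on $H_i(-;\ZZ)$.
\end{theorem}

A description of $\Loop(X)$ therefore bears on the following equivalences of
Bott \cite{Bott}, in which $\Omega^2_0$ is the identity component of the double
loop space:
\begin{equation}\label{eq:Bott}
\Omega^2_0(B\mathrm U)\simeq B\mathrm U,\qquad
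\Omega^2_0(Sp/\mathrm U)\simeq BO,\qquad
\Omega^2_0(O/\mathrm U)\simeq BSp .
\end{equation}

\subsection{The main results}

Let a reductive group act linearly on $V$. A geometric point is \emph{stable} if
its orbit is closed and its stabilizer is finite; this is GIT stability for the
trivial linearization. A stable point with trivial stabilizer is \emph{regularly
stable}. We denote the two loci by $\Vs\supset\Vrs$. Throughout, $A$ is a vector
space of dimension $d$.

\begin{theorem}\label{thm:Gr}
For the action of $GL(A)$ on $V=\End(A)\oplus\Hom(W,A)\oplus\Hom(A,U)$ we have
$\Vs=\Vrs$ and
\[
\Loop(\Gr(n,n+N))\cong \Vs/GL(A).
\]
This is a smooth quasi-affine variety of dimension $(n+N)d$.
\end{theorem}

For the next two statements, give $A$ a non-degenerate bilinear form
$\langle\,,\rangle$ and take instead
\begin{equation}\label{eq:V}
V=\{(\alpha,j)\in\End(A)\oplus\Hom(A,U):\ \alpha\text{ is self-adjoint}\}.
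\end{equation}

\begin{theorem}\label{thm:LGr}
If the form is symmetric, split or not, then
\[
\Loop(\LGr(n,2n))\cong \Vrs/O(A).
\]
This is a smooth quasi-affine variety of dimension $(n+1)d$.
\end{theorem}

\begin{theorem}\label{thm:OGr}
If the form is symplectic, then $\Vs=\Vrs$ and
\[
\Loop(\OGr(n,2n))\cong \Vs/Sp(A).
\]
For $n\geq2$ this is a smooth quasi-affine variety of dimension $(n-1)d$. If $d$
is odd or $n=1$, then $\Loop(\OGr(n,2n))$ is empty.
\end{theorem}

In each case $\Vrs\to\Loop(X)$ is a principal bundle, so the quotient is both a
geometric quotient and a stack quotient. In the last two theorems $\Vrs$ is the
locus where $\ker j$ contains no eigenvector of $\alpha$. The two quivers are
\[
\begin{tikzcd}
W \arrow[r,"\gamma"] & A \arrow[loop above,"\alpha"] \arrow[r,"j"] & U
\end{tikzcd}
\qquad\text{and}\qquad
\begin{tikzcd}
A \arrow[loop above,"\alpha=\alpha^*"] \arrow[r,"j"] & U .
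\end{tikzcd}
\]

\begin{remark}\label{rem:corrections}
These are Theorems 1.5--1.7 of \cite{BV}, with two changes. That paper has $\Vs$
where Theorem~\ref{thm:LGr} has $\Vrs$, and ``affine'' where we have
``quasi-affine''. Both changes are forced. For $d=1$ the group
$O(A)=\{\pm1\}$ is finite, so $\Vs=V=\Aff^1\times U$, and $\Vs/O(A)$ is singular
when $n\geq2$. The loop space is $\Aff^1\times(U\setminus0)/{\pm1}$, which is
then not affine. More generally, if $\Loop(X)$ is affine then so is $\Vrs$. As
$0\notin\Vrs$, this is impossible whenever the bound of Lemma~\ref{lem:codim} is
at least $2$. The isomorphisms with explicit open conditions
\cite[Propositions 2.5 and 3.6]{BV} need no change, and are proved below.
\end{remark}

We know of two earlier arguments. Bryan and Vakil obtain the quiver from the
Str\o mme--Beilinson resolution and the form on $A$ from Serre duality. They
establish the three required properties of the form by Grothendieck--Verdier
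duality and diagram chases in the derived category \cite[Lemmas 3.3--3.5]{BV}.

The other argument comes from linear systems theory and gives the bijection on
complex points. See Helmke--Rosenthal--Wang \cite{HRW} for the symmetric case and
Hillar--Sottile \cite[\S2]{HS} for the skew case. It starts from two theorems.
By Kalman's theorem \cite{KFA}, a rational matrix $F$ vanishing at infinity has a
minimal realization $j(z-\alpha)^{-1}\gamma$, unique up to a unique isomorphism.
By Martin and Hermann \cite{MH}, the size of $\alpha$ is the degree of the curve
of graphs of $F$. Following Youla and Tissi \cite{YT}, one then applies
uniqueness three times: to find an intertwiner between a realization and its
transpose, to show that the intertwiner is symmetric or skew, and to reduce the
structure group.

The proof given here needs no duality theorem, realization theorem or
intertwiner. We write down the form $\res(p\cdot Fq)$ on $W[z]$, where its three
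properties can be read off. Its radical turns out to be the module of sections of
the tautological bundle over $\Aff^1$, and this holds over any base ring
(Lemma~\ref{lem:key}). That one fact gives the rank of the quotient, its flatness
in families, and the non-degeneracy of the form.

The ingredients are classical. The module $A_F$ below is Kalman's state module
\cite[Ch.~10]{KFA}. The form is the Hankel form of Hermite and Hurwitz, whose
matrix version was used for symmetric realizations by Fuhrmann \cite{Fuhrmann};
see also Byrnes \cite{Byrnes} for arithmetic aspects. For scalar rational
functions, see Cazanave \cite{Cazanave} over rings and
Jouve--Rodriguez-Villegas \cite[\S2]{JRV} over fields. Our contribution is the
short route from this form to the full scheme-theoretic statement.

\subsection{Consequences in topology}

The theorems present $\Loop(X)$ as an open part of a vector bundle over
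$BGL(d)$, $BO(d)$ or $BSp(d)$, and the complement has large codimension when $n$
and $N$ are large. As Bryan and Vakil observed, this gives isomorphisms in the
homotopy category $\HoG$ of Larson and Vakil \cite{LV} and, together with
Theorem~\ref{thm:BHMM}, the equivalences \eqref{eq:Bott}. We carry out this
deduction in \S\ref{sec:top}. Remark~\ref{rem:BO} discusses one formulation from
\cite{BV} that we do not assert.

\section{Expansion at infinity, quivers, and the proof of
Theorem~\ref{thm:Gr}}\label{sec:Gr}

This section amounts to a direct proof of the theorems of Kalman and
Martin--Hermann in families. Let $R$ be a finitely generated $k$-algebra. A
subscript $R$ denotes extension of scalars, and an underline denotes a trivial
bundle on $\PP^1_R$. An $R$-point of $\Loop(\Gr(n,n+N))$, or \emph{based map},
is a subbundle $S\subset\UL U\oplus\UL W$ of fibrewise degree $-d$ with
$S|_\infty=W_R$.

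Write $\res$ for the coefficient of $z^{-1}$ in a Laurent series in $z^{-1}$. We
use two elementary facts.
\begin{itemize}
\item[(P)] A series $h$ is a polynomial in $z$ if and only if $\res(z^ih)=0$ for
all $i\geq0$.
\item[(I)] A section of a vector bundle on $\Aff^1_R$ or $\PP^1_R$ vanishes if it
vanishes over $R((z^{-1}))$.
\end{itemize}
Fact (I) holds on $\Aff^1_R$ because $R[z]\to R((z^{-1}))$ is injective and
projective modules are flat. It extends to $\PP^1_R$ because $\infty$ is a
Cartier divisor.

For a based map $S$, the projection $\pi:S\to\UL W$ is an isomorphism along
$\infty$, hence over $R[[z^{-1}]]$. Over that ring $S$ is the graph of a unique
series
\[
F=\sum_{i\geq0}F_i\,z^{-i-1},\qquad F_i\in\Hom(W,U)_R,
\]
which we call its \emph{expansion}. The expansion determines $S$: if $S'$ has the
same one, then $S'\to(\UL U\oplus\UL W)/S$ vanishes by (I), and likewise with $S$
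and $S'$ exchanged. Put
\[
K_F=\{q\in W_R[z]: Fq\text{ is a polynomial}\},\qquad A_F=W_R[z]/K_F .
\]

\begin{lemma}\label{lem:key}
We have $K_F=\pi\,\Gamma(\Aff^1_R,S)$. The $R$-module $A_F$ is projective of rank
$d$, and its formation commutes with base change.
\end{lemma}

\begin{proof}
By (I) for the bundle $(\UL U\oplus\UL W)/S$, a pair of polynomial vectors
$(u,q)$ is a section of $S$ exactly when $u=Fq$. This is the first claim. It
gives $A_F=\Gamma(\Aff^1_R,\coker\pi)$, which commutes with base change.

The support of $\coker\pi$ is closed in $\PP^1_R$ and misses $\infty$. It is thus
proper and affine over $R$, so $A_F$ is a finite $R$-module. Over each residue
field $\kappa$ of $R$, the map $\pi$ is injective, being an isomorphism near
$\infty$. Hence $\operatorname{Tor}^R_1(A_F,\kappa)=0$, and
$\dim_\kappa(A_F\otimes\kappa)=\deg\UL W-\deg S=d$.
\end{proof}

Now let $V$ be as in Theorem~\ref{thm:Gr}. Let $\Vo\subset V$ be the open set of
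triples $(\alpha,\gamma,j)$ such that
\begin{equation}\label{eq:open}
\text{(a) }\ \sum_{i\geq0}\alpha^i\gamma(W)=A,
\qquad\qquad
\text{(b) }\ \bigcap_{i\geq0}\ker(j\alpha^i)=0 .
\end{equation}
By Cayley--Hamilton only $i<d$ matters, so each condition says that a certain
matrix has rank $d$. In particular both equalities hold over $R$ at any $R$-point
of $\Vo$. Over an algebraically closed field, (b) says that $\ker j$ contains no
eigenvector of $\alpha$.

To a triple over $R$ we attach the series
\[
F=j(z-\alpha)^{-1}\gamma=\sum_{i\geq0}j\alpha^i\gamma\,z^{-i-1}
\]
and the linear map $\hat\gamma:W_R[z]\to A_R$, $z^iw\mapsto\alpha^i\gamma w$.
Checking on monomials gives
\begin{equation}\label{eq:res}
\res(z^iFq)=j\alpha^i\hat\gamma(q).
\end{equation}

\begin{lemma}\label{lem:map}
The series of a point of $\Vo(R)$ is the expansion of a based map of degree $d$.
\end{lemma}

\begin{proof}
Consider the map
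\[
\UL A\oplus\UL W\longrightarrow\UL A(1),\qquad
(a,w)\longmapsto(x_0-x_1\alpha)a-x_1\gamma w .
\]
It is clearly surjective at $\infty$. Its cokernel on $\Aff^1_R$ is
$\coker\hat\gamma$, which vanishes by (a). So its kernel $S$ is a subbundle of
rank $N$ and degree $-d$, with fibre $0\oplus W_R$ at $\infty$.

Map $S$ to $\UL U\oplus\UL W$ by $(a,w)\mapsto(ja,w)$. This is injective at
$\infty$. At a geometric point $z=\lambda$, an element of the kernel has $w=0$,
$\alpha a=\lambda a$ and $ja=0$, so it is zero by (b). Thus $S$ is a based map.
Near $\infty$ its equation reads $a=(z-\alpha)^{-1}\gamma w$, so its expansion is
$F$.
\end{proof}

\begin{proposition}\label{prop:Gr}
Let $S$ be a based map with expansion $F$. The points of $\Vo(R)$ with series $F$
correspond bijectively to the isomorphisms $g:A_F\to A_R$, by the rule
$g[q]=\hat\gamma(q)$. Consequently the morphism $\Vo\to\Loop(\Gr(n,n+N))$ of
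Lemma~\ref{lem:map} is a principal $GL(A)$-bundle.
\end{proposition}

\begin{proof}
The module $A_F$ carries the triple
\begin{equation}\label{eq:triple}
\alpha_F[q]=[zq],\qquad \gamma_Fw=[w],\qquad j_F[q]=\res(Fq),
\end{equation}
whose series is $F$. It satisfies (a) by construction and (b) by (P). By
Lemma~\ref{lem:key} the same holds over every residue field. So any isomorphism
$g$ carries \eqref{eq:triple} to a point of $\Vo(R)$ with series $F$, and this
point has $\hat\gamma(q)=g[q]$.

Conversely, take a point of $\Vo(R)$ with series $F$. Then $\hat\gamma$ is
surjective by (a), and its kernel is $K_F$ by \eqref{eq:res}, (b) and (P). The
induced isomorphism $g$ carries \eqref{eq:triple} to the given point; for $j$
this is \eqref{eq:res} with $i=0$.

The bijection is $GL(A)$-equivariant and compatible with base change. Since $F$
determines $S$, the pullback of $\Vo$ to $\Spec R$ is the frame bundle of $A_F$.
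\end{proof}

It remains to compare $\Vo$ with the stable locus. We record two standard facts
of invariant theory, to be used for all three groups.

\begin{lemma}\label{lem:GIT}
Let a reductive group $G$ act linearly on $V$.
\begin{enumerate}
\item Suppose that $\Vo$ is the complement of the common zeros of some invariant
polynomials, and that $\Vo\to M$ is a principal $G$-bundle. Then
$\Vo\subset\Vrs$, and $M$ is empty or a smooth quasi-affine variety of dimension
$\dim V-\dim G$.
\item If $\lim_{t\to0}\rho(t)x$ exists for a non-trivial one-parameter subgroup
$\rho$, then $x\notin\Vs$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Invariants are constant on orbit closures, so the closure of an orbit in
$\Vo$ stays in $\Vo$. All orbits there are free and so have equal dimension;
hence they are closed. Smoothness, geometric irreducibility and the dimension
pass from $\Vo$ to $M$. Finally, $\Vo$ is the preimage of an open set
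$Y\subset\Spec k[V]^G$, and $\Vo\to Y$ is a categorical quotient
\cite[Theorems 1.1 and A.1.1]{MFK}. So is $\Vo\to M$, whence $M\cong Y$.

(2) The limit is fixed by $\rho$, and it lies in the orbit if the orbit is
closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Gr}]
The block matrix $H=(j\alpha^{r+s}\gamma)_{0\leq r,s<d}$ has invariant entries.
It factors as $W^{d}\to A\to U^{d}$, so $\Vo$ is the locus where some $d\times d$
minor of $H$ is non-zero. Thus Lemma~\ref{lem:GIT}(1) applies to
Proposition~\ref{prop:Gr}, with $\dim V-d^2=(n+N)d$. The parameter count of
Lemma~\ref{lem:codim} shows that $\Vo$ is not empty.

If (a) fails at a geometric point, let $\rho$ have weight $0$ on the sum in (a)
and weight $-1$ on a complement. If (b) fails, let $\rho$ have weight $1$ on the
intersection in (b) and weight $0$ on a complement. Both subspaces are
$\alpha$-invariant, and in either case
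$(\rho\alpha\rho^{-1},\rho\gamma,j\rho^{-1})$ has a limit. So
$\Vs\subset\Vo\subset\Vrs$.
\end{proof}

\section{Proof of Theorems~\ref{thm:LGr} and \ref{thm:OGr}}\label{sec:iso}

Let $W=U^\vee$, and let $X$ be $\LGr(n,2n)$ if $\epsilon=1$ and $\OGr(n,2n)$ if
$\epsilon=-1$. By (I) applied to $\omega|_S$, a based map $S$ is isotropic if and
only if the graph of its expansion is. That is, $S$ is an $R$-point of $\Loop(X)$
exactly when
\begin{equation}\label{eq:sym}
w\cdot Fw'=\epsilon\,w'\cdot Fw\qquad\text{for all }w,w'\in W .
\end{equation}
Note that $F$ is symmetric when $\omega$ is skew, and skew when $\omega$ is
symmetric. This accounts for the exchange of orthogonal and symplectic groups in
the theorems.

\begin{lemma}\label{lem:form}
Let $S$ be an $R$-point of $\Loop(X)$ with expansion $F$. Then
\[
\langle p,q\rangle_F=\res(p\cdot Fq),\qquad p,q\in W_R[z],
\]
induces a perfect $\epsilon$-symmetric form on $A_F$. The operator $\alpha_F$ is
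self-adjoint, and $\langle\gamma_Fw,a\rangle_F=w\cdot j_Fa$.
\end{lemma}

\begin{proof}
The form is $\epsilon$-symmetric by \eqref{eq:sym}. Its definition gives
$\langle zp,q\rangle_F=\langle p,zq\rangle_F$ and
$\langle w,q\rangle_F=w\cdot\res(Fq)$. Taking $p=z^iw$ and using (P), we see that
its radical is $K_F$. So it descends to a form on $A_F$ with zero radical. By
Lemma~\ref{lem:key} this remains true over every residue field, so the form is
perfect.
\end{proof}

In particular, when $\epsilon=-1$ there are no based maps of odd degree. There
are also none when $n=1$, since $\OGr(1,2)$ is finite.

Now fix a non-degenerate $\epsilon$-symmetric form on $A$, with isometry group
$G$, and let $V$ be as in \eqref{eq:V}. Complete each $(\alpha,j)\in V$ to a
triple by defining $\gamma$ through
\[
\langle\gamma w,a\rangle=w\cdot ja .
\]
Then $\langle\alpha^i\gamma w,a\rangle=w\cdot j\alpha^ia$. Hence, over a field,
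the two subspaces in \eqref{eq:open} are orthogonal complements, and (a) is
equivalent to (b). Let $\Vo\subset V$ be the open set where they hold. Putting
$a=\hat\gamma(q)$ in the same identity and using \eqref{eq:res}, we find that the
series $F$ of the triple satisfies
\begin{equation}\label{eq:isometry}
\langle\hat\gamma(p),\hat\gamma(q)\rangle=\res(p\cdot Fq).
\end{equation}

\begin{proposition}\label{prop:iso}
The rule $(\alpha,j)\mapsto j(z-\alpha)^{-1}\gamma$ makes $\Vo$ a principal
$G$-bundle over $\Loop(X)$.
\end{proposition}

\begin{proof}
The left side of \eqref{eq:isometry} is $\epsilon$-symmetric. Taking $p=z^iw$ and
$q=w'$ gives \eqref{eq:sym}, so the based map of Lemma~\ref{lem:map} lands in
$X$.

Fix an $R$-point of $\Loop(X)$ with expansion $F$, and consider the bijection of
Proposition~\ref{prop:Gr}. If the triple comes from a pair $(\alpha,j)\in\Vo(R)$,
then $g$ is an isometry by \eqref{eq:isometry}. If $g$ is an isometry, then the
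triple comes from such a pair by Lemma~\ref{lem:form}. So the pullback of $\Vo$
to $\Spec R$ is the scheme of isometries $A_F\to A_R$.

This scheme is a principal $G$-bundle, because isometries exist \'etale locally.
Indeed, as $2$ is invertible, a perfect skew form has a symplectic basis Zariski
locally. A perfect symmetric form has an orthogonal basis Zariski locally, and
this can be made orthonormal by adjoining square roots of units.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:LGr} and \ref{thm:OGr}]
Again $\Vo$ is defined by the invariant minors of $H$, so Lemma~\ref{lem:GIT}(1)
applies to Proposition~\ref{prop:iso}. Sending $\alpha$ to
$\langle-,\alpha-\rangle$ identifies self-adjoint operators with
$\epsilon$-symmetric forms. Therefore
\[
\dim V-\dim G=nd+\tfrac12d(d+\epsilon)-\tfrac12d(d-\epsilon)=(n+\epsilon)d .
\]
Lemma~\ref{lem:codim} shows that $\Vo$ is non-empty in the cases claimed.

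At a geometric point outside $\Vo$, choose an eigenvector $v$ of $\alpha$ with
$jv=0$. Then $\alpha$ also preserves $v^\perp$. If $\langle v,v\rangle=0$, extend
$v$ to a hyperbolic pair $v,v'$, and let $\rho$ have weights $1,0,-1$ on $v$,
$\{v,v'\}^\perp$, $v'$. Then $\rho$ lies in $G$ and
$(\rho\alpha\rho^{-1},j\rho^{-1})$ has a limit, so the point is not stable. If
$\langle v,v\rangle\neq0$, the reflection in $v$ fixes $(\alpha,j)$, so the point
is not regularly stable. Thus $\Vo=\Vrs$. The second case does not occur for a
symplectic form, and then $\Vo=\Vs$ as well.
\end{proof}

\begin{remark}
The proofs of Propositions~\ref{prop:Gr} and \ref{prop:iso} never use that $k$ is
a field. With $U$, $W$, $A$ free and the form perfect, they hold over $\ZZ$ and
$\ZZ[1/2]$ respectively. The extension to $\ZZ[1/2]$ was anticipated in
\cite[\S1.1]{BV}.
\end{remark}

\section{The topological argument}\label{sec:top}

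The plan of this section is that of \cite[\S4]{BV}. Take $N=n\geq3$ and use split
forms. Let $(X_n,G_d)$ stand for $(\Gr(n,2n),GL(d))$, $(\LGr(n,2n),O(d))$ or
$(\OGr(n,2n),Sp(d))$, with $d$ even in the last case. Write $M_{n,d}=\Loop(X_n)$.
Direct sum with the constant map to $X_1$, and with a fixed map
$f_0\in M_{2,2}$, gives closed embeddings
\[
\sigma:M_{n,d}\to M_{n+1,d},\qquad \tau:M_{n,d}\to M_{n+2,d+2}.
\]
For $f_0$ we take $\alpha=0$ with $j$ and $\gamma$ invertible. Since
$A_{F\oplus F'}=A_F\oplus A_{F'}$, the embedding $\sigma$ lies over the identity
of $BG_d$, and $\tau$ lies over the standard map $BG_d\to BG_{d+2}$.

In \cite[\S2]{LV}, the \emph{$m$-connected} morphisms of smooth stacks are those
generated, under the two-out-of-three rule, by affine bundles and by open
embeddings whose complement has codimension greater than $m$.

\begin{proposition}\label{prop:HoG}
The morphism $M_{n,d}\to BG_d$ classifying $A_F$ is $(n-2)$-connected for every
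$d$. In $\HoG$ it identifies the $\sigma$-sequence $(M_{n,d})_n$ with $BG_d$. For
$\Gr$ and $\OGr$ it identifies the $\tau$-sequence with $BGL$ and $BSp$
respectively.
\end{proposition}

\begin{corollary}\label{cor:Bott}
The three equivalences \eqref{eq:Bott} hold.
\end{corollary}

\subsection{Proof of Proposition~\ref{prop:HoG}}

The following count is that of \cite[Lemma 4.10]{BV}. It holds for all
$n,N\geq1$ and uses only the definition of $\Vo$.

\begin{lemma}\label{lem:codim}
The codimension of $V\setminus\Vo$ is at least $\min(n,N)$ for $\Gr$, at least
$n$ for $\LGr$, and at least $n-1$ for $\OGr$.
\end{lemma}

\begin{proof}
Condition (b) fails when $jv=0$ and $\alpha v=\lambda v$ for some
$([v],\lambda)$ in the $d$-dimensional variety $\PP(A)\times\Aff^1$. For fixed
$([v],\lambda)$, the first equation is $n$ conditions on $j$. In a basis
beginning with $v$, the second prescribes the first column of a matrix which is
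arbitrary, symmetric or skew. That is $d$, $d$ or $d-1$ conditions on $\alpha$.
So (b) fails in codimension at least $n$, $n$ or $n-1$. For $\Gr$, transposing
shows that (a) fails in codimension at least $N$.
\end{proof}

Thus $M_{n,d}=[\Vo/G_d]$ is open in the vector bundle $[V/G_d]$ over $BG_d$, and
the complement has fibrewise codimension at least $n-1$. This is the first claim.
By the definition of $\HoG$ \cite[\S3]{LV}, such morphisms give an isomorphism of
sequences whenever the maps between the classifying stacks are increasingly
connected. For $\sigma$ those maps are identities. For $\tau$ and $GL$, the map
$BGL(d)\to BGL(d+2)$ is $d$-connected by \cite[Proposition 2.2]{LV}. For $\tau$
and $Sp$ we have, as in \cite[Lemma 4.11]{BV},
\[
BSp(d)=[\{(e,f):\langle e,f\rangle=1\}/Sp(d+2)].
\]
This is an affine bundle over $[(\Aff^{d+2}\setminus0)/Sp(d+2)]$, so its map to
$BSp(d+2)$ is $d$-connected. \qed

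\begin{remark}\label{rem:BO}
In \cite[Proposition 4.7]{BV} the $\tau$-sequence for $\LGr$ is also said to be
isomorphic to $BO$ in $\HoG$. We have shown that its maps to the stacks $BO(d)$
are increasingly connected. We do not assert that either sequence is an object of
$\HoG$, for the following reason. Over $\CC$, the group of mod $2$ cohomological
invariants of a smooth stack is unchanged by affine bundles and by deletions in
codimension at least two \cite{Pirisi}. For $BO(d)$ this group has basis
$w_0,\dots,w_d$ \cite[Part I, \S17]{GMS}. So $BO(d)\to BO(d+2)$ is not
$1$-connected in the sense of \cite{LV}. Corollary~\ref{cor:Bott} needs only
topological connectivity and is unaffected.
\end{remark}

\subsection{Proof of Corollary~\ref{cor:Bott}}

Work over $\CC$ with $d$ even; connectivity is now topological. The homotopy
fibre of $M_{n,d}\to BG_d$ is $\Vo(\CC)$, which is $(2n-4)$-connected by
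Lemma~\ref{lem:codim}. Hence the telescope of the $M_{n,d}$ along $\tau$ is
equivalent to $B\mathrm U$, $BO$ or $BSp$. It also follows that $\sigma$ and
$\tau$ are highly connected once $n$ and $d$ are both large.

Direct sum defines $\sigma$ and $\tau$ on $L_{n,d}=\LoopTop(X_n)$ too. There
$\tau$ is homotopic to $\sigma^2$ followed by loop sum with a fixed element. The
inclusions $X_n\to X_{n+1}$ are increasingly connected, so both maps are highly
connected for large $n$. The telescope of the $L_{n,d}$ along $\tau$ is
equivalent to $\Omega^2_0X_\infty$, where $X_\infty$ is $B\mathrm U$,
$Sp/\mathrm U$ or $O/\mathrm U$.

Fix $i$. Choose $c$ so that, for $n,d\geq c$, the maps $\sigma$ and $\tau$ are
isomorphisms on $H_i$ for both $M$ and $L$. They commute with the inclusions
$M_{n,d}\to L_{n,d}$, and they link any two pairs $(n,d)$ in this range by a
zigzag. By Theorem~\ref{thm:BHMM} one inclusion in the range is an isomorphism on
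$H_i$, so all of them are. The map of telescopes is therefore a homology
equivalence. Both telescopes are equivalent to connected $H$-spaces, under
Whitney sum and loop sum, so it is a homotopy equivalence by Whitehead's theorem
for simple spaces. \qed

\begin{thebibliography}{99}

\bibitem{Bott} R.~Bott, \emph{The stable homotopy of the classical groups},
Ann. of Math. \textbf{70} (1959), 313--337.

\bibitem{BHMM} C.~P. Boyer, J.~C. Hurtubise, B.~M. Mann and R.~J. Milgram,
\emph{The topology of the space of rational maps into generalized flag
manifolds}, Acta Math. \textbf{173} (1994), 61--101.

\bibitem{BV} J.~Bryan and R.~Vakil, \emph{Based maps to Lagrangian
Grassmannians, quivers, and Bott periodicity}, arXiv:2607.10956.

\bibitem{Byrnes} C.~I. Byrnes, \emph{On certain problems of arithmetic arising in
the realization of linear systems with symmetries}, Ast\'erisque \textbf{75--76}
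(1980), 57--65.

\bibitem{Cazanave} C.~Cazanave, \emph{Algebraic homotopy classes of rational
functions}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45} (2012), 511--534;
arXiv:0912.2227.

\bibitem{Fuhrmann} P.~A. Fuhrmann, \emph{On symmetric rational transfer
functions}, Linear Algebra Appl. \textbf{50} (1983), 167--250.

\bibitem{GMS} S.~Garibaldi, A.~Merkurjev and J.-P. Serre, \emph{Cohomological
invariants in Galois cohomology}, University Lecture Series 28, Amer. Math. Soc.,
2003.

\bibitem{HRW} U.~Helmke, J.~Rosenthal and X.~A. Wang, \emph{Output feedback pole
assignment for transfer functions with symmetries}, SIAM J. Control Optim.
\textbf{45} (2006), 1898--1914.

\bibitem{HS} C.~J. Hillar and F.~Sottile, \emph{Complex static skew-symmetric
output feedback control}, arXiv:1111.3501.

\bibitem{JRV} F.~Jouve and F.~Rodriguez-Villegas, \emph{On the bilinear structure
associated to Bezoutians}, arXiv:1004.4208.

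\bibitem{KFA} R.~E. Kalman, P.~L. Falb and M.~A. Arbib, \emph{Topics in
mathematical system theory}, McGraw-Hill, 1969.

\bibitem{Kirwan} F.~Kirwan, \emph{On spaces of maps from Riemann surfaces to
Grassmannians and applications to the cohomology of moduli of vector bundles},
Ark. Mat. \textbf{24} (1986), 221--275.

\bibitem{LV} H.~Larson and R.~Vakil, \emph{Complex Bott periodicity in algebraic
geometry}, with an appendix by B.~Church, arXiv:2411.09122.

\bibitem{MM} B.~M. Mann and R.~J. Milgram, \emph{On the moduli space of $SU(n)$
monopoles and holomorphic maps to flag manifolds}, J. Differential Geom.
\textbf{38} (1993), 39--103.

\bibitem{MH} C.~Martin and R.~Hermann, \emph{Applications of algebraic geometry
to systems theory: the McMillan degree and Kronecker indices of transfer
functions as topological and holomorphic system invariants}, SIAM J. Control
Optim. \textbf{16} (1978), 743--755.

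\bibitem{MFK} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant
theory}, third edition, Springer, 1994.

\bibitem{Pirisi} R.~Pirisi, \emph{Cohomological invariants of algebraic stacks},
Trans. Amer. Math. Soc. \textbf{370} (2018), 1885--1906.

\bibitem{Segal} G.~Segal, \emph{The topology of spaces of rational functions},
Acta Math. \textbf{143} (1979), 39--72.

\bibitem{YT} D.~C. Youla and P.~Tissi, \emph{$n$-port synthesis via reactance
extraction, Part I}, IEEE International Convention Record \textbf{14} (1966).

\end{thebibliography}

\end{document}
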